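# The Stein framings of a knot can be prescribed arbitrarily

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(\overline{tb}(K),\mathcal S(K))$, where $\mathcal S(K)$ is the set of integers $n$ for which the $n$-trace of the knot $K$ admits a Stein structure. The only constraints are the classical ones: $\mathcal S(K)$ is bounded above and contains every $n<\overline{tb}(K)$. In particular $\mathcal S(K)$ can have any finite pattern of gaps. This answers a question of Mark, Piccirillo and Vafaee and strengthens their main theorem.

## 1. Introduction

Let $X_n(K)$ be the oriented 4-manifold obtained by attaching an $n$-framed 2-handle to $B^4$ along a knot $K\subset S^3$. Put
$$\mathcal S(K)=\{n\in\mathbb Z : X_n(K)\text{ admits a Stein structure}\},\qquad \mathrm{Sf}(K)=\max\mathcal S(K).$$
By Eliashberg [E1], $\mathcal S(K)$ contains every integer below the maximal Thurston–Bennequin number $\overline{tb}(K)$. By the adjunction inequality [LM], it is bounded above.

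**Previous results.** Yasui [Y1] asked whether $\mathcal S(K)$ always equals $\{n<\overline{tb}(K)\}$. Mark, Piccirillo and Vafaee showed that it does not: for every $m$ there is a knot with $\mathrm{Sf}\ge\overline{tb}+m$ [MPV, Theorem 1.2]. They also proved an upper bound implying $\mathrm{Sf}\le 2\tau$. Hom and Wan [HW] recently gave an upper bound in terms of $\nu$ and $\varepsilon$ which applies to all strong symplectic fillings.

For each of their knots, the authors of [MPV] exhibit one Stein framing $n\ge\overline{tb}$, and leave the framings between $\overline{tb}$ and $n$ undecided. They ask whether $\mathcal S(K)$ can have gaps, or whether it always contains every $n\le \mathrm{Sf}(K)$. An upper bound on $\mathrm{Sf}$ cannot detect a gap, and to my knowledge the question has remained open.

**New results.**

**Theorem A.** *Let $t$ be any integer and let $A$ be any finite set of integers $\ge t$. There are infinitely many knots $K$ with*
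$$\overline{tb}(K)=t\qquad\text{and}\qquad \mathcal S(K)=\{n: n<t\}\cup A .$$

By the two classical constraints, every pair $(\overline{tb}(K),\mathcal S(K))$ has this form. So Theorem A is a complete classification.

Taking $A=\{t+m\}$ gives knots with any prescribed $\overline{tb}$ and with $\mathrm{Sf}=\overline{tb}+m$ exactly, for which none of the $m$ intermediate framings is Stein. Other choices give any number of gaps of any lengths, or arbitrarily many consecutive Stein framings above $\overline{tb}$.

The obstruction behind Theorem A is the following.

**Theorem B.** *Let $T$ be the left-handed trefoil and let $L$ be any knot. Then $X_n(L\#T)$ admits a Stein structure if and only if $n<\overline{tb}(L\#T)$.*

Theorem B is proved in §3. In §4 we recall how a suitable twist family of knots $M_j$ yields a single knot $K$ with $X_{d+j}(K)\cong X_{d+j}(M_j)$ for all $j$. If every $M_j$ has $T$ as a summand, Theorem B computes $\mathcal S(K)$ from the function $j\mapsto\overline{tb}(M_j)$. In §5 we build twist families for which this function jumps at prescribed values of $j$. Theorem A follows in §6.

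## 2. Tools

On the boundary of a knot neighborhood, with meridian $\mu$ and Seifert longitude $\lambda$, the class $p\lambda+q\mu$ has slope $q/p$. The *twisting* of a Legendrian curve relative to a framing is the contact framing minus that framing.

### Contact topology

We use standard convex surface theory as in [Ho], including the following facts.

**(C1)** (Twist number lemma [Ho].) Suppose a standard neighborhood of a Legendrian knot $\gamma$ has a bypass on the outside along a ruling curve of slope $\ge tb(\gamma)+1$. Then, in a neighborhood of the solid torus and the bypass, $\gamma$ is smoothly isotopic to a Legendrian knot of larger $tb$.

**(C2)** [Ho] A standard neighborhood of a Legendrian knot with $tb=-1$ contains nested convex tori, each with two dividing curves, of any prescribed rational slopes $s_1\le\dots\le s_r\le-1$, listed from the inside out.

**(C3)** [EH1, EH2] For odd $q$ we have $\overline{tb}(T_{2,q})=q-2$ if $q\ge1$, and $\overline{tb}(T_{2,q})=2q$ if $q\le-3$. Also $\overline{tb}(K\#K')=\overline{tb}(K)+\overline{tb}(K')+1$.

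**(C4)** Identify a neighborhood of a Legendrian knot $\gamma$ with a neighborhood of the zero section in $J^1(S^1)$, and let $k\ge0$. The 1-jets of distinct small multiples of $\cos k\theta$ are parallel copies of $\gamma$ with respect to the contact framing plus $k$. Each is Legendrian isotopic to $\gamma$.

### Floer homology

Coefficients are in $\mathbb Z/2$. For a cobordism $W$ from $Y_-$ to $Y_+$, let $F_W:\widehat{HF}(-Y_+)\to\widehat{HF}(-Y_-)$ be the induced map, summed over spin$^c$ structures.

**(F1)** [OS] The contact class $c(\xi)\in\widehat{HF}(-Y)$ vanishes if $\xi$ is overtwisted. It is nonzero for the standard structure on $S^3$.

**(F2)** ([OS], [LS], [Ju, Theorem 11.24].) If $W$ is a Weinstein cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$, then $F_W(c(\xi_+))=c(\xi_-)$.

**(F3)** (Bypass relation.) Let $\xi_0,\xi_1,\xi_2$ be contact structures on $Y$ that agree outside a solid torus $S^1\times D^2$. Suppose that inside they are $S^1$-invariant, and that their dividing sets on $D^2$ are the three rotations of the diagram with three parallel chords. Then $c(\xi_0)+c(\xi_1)+c(\xi_2)=0$.

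Indeed, this relation holds in the sutured Floer homology of the solid torus [HKM; Mat, §1.2]. The gluing map of [HKM] is linear and sends contact classes to contact classes. Compare [Mas].

**(F4)** [MPV, Theorem 3.1] If the cobordism $X_n(K)\setminus B^4$ induces a nonzero map on $\widehat{HF}$, then $n\le2\tau(K)$.

### Rulings

Call a Legendrian link in the standard $S^3$ *ruled* if its front has an ungraded normal ruling.

**(R1)** Being ruled is invariant under Legendrian isotopy [CP]. A link whose components are all ruled is ruled: take the union of the rulings.

**(R2)** [Ru] A Legendrian knot is ruled if and only if it attains the Kauffman polynomial bound on $tb$. So a ruled knot maximizes $tb$, and every Legendrian knot with the same knot type and the same $tb$ is ruled. The bound is attained for alternating knots, in particular for $T_{2,q}$.

**(R3)** [NR, §1 and Theorem 1.2] If a Legendrian satellite $S(\Lambda,P)$ has more rulings than its pattern $P\subset J^1(S^1)$, then the Chekanov–Eliashberg algebra of $\Lambda$ has a finite-dimensional representation, and hence $\Lambda$ maximizes $tb$. A pattern of odd winding number has no ruling, since a ruling pairs up the strands. Thus *a satellite of a stabilized knot with odd winding number is not ruled.*

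## 3. Proof of Theorem B

Let $Y=\partial X_n(K)$ and $W=X_n(K)\setminus B^4$. Call a contact structure $\xi$ on $Y$ *detected* if $F_W(c(\xi))\ne0$. This does not depend on the ball removed. By (F1) and (F2), the boundary of any Stein structure on $X_n(K)$ is detected.

The belt circle of the 2-handle, framed by the cocore, is isotopic in $Y$ to a 0-framed meridian of $K$. A *Legendrian belt* is a Legendrian knot in $(Y,\xi)$ that is isotopic to the belt circle and has twisting $-1$ relative to this framing. The belt circle of a Weinstein handle is an example.

**Lemma 3.1.** *Let $\xi$ be detected and let $\beta$ be a Legendrian belt. Then contact $(+1)$-surgery on $\beta$ gives the standard contact $S^3$. The dual knot is a Legendrian representative of $K$ with $tb=n+1$.*

*Proof.* Smoothly, this is surgery on the belt circle with the cocore framing. It therefore gives $(S^3,\xi')$ for some $\xi'$, and the dual Legendrian knot $\Lambda$ has knot type $K$. Legendrian surgery on $\Lambda$ undoes the surgery [DG], so $tb(\Lambda)-1=n$.

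The corresponding Weinstein cobordism is diffeomorphic to $W$ relative to $Y$. By (F2), $c(\xi')=F_W(c(\xi))\ne0$. Hence $\xi'$ is tight, and so it is standard [E2]. ∎

Now let $K=L\#T$. Take a ball meeting $K$ in the knotted arc that gives the summand $T$, and remove a neighborhood of the arc. The result $E$ is a subset of both $S^3$ and $Y$. In $S^3$ it is the exterior of a left-handed trefoil, again denoted $T$. The meridian $\mu\subset\partial E$, framed by $\partial E$, is a 0-framed meridian of $K$.

**Proposition 3.2.** *Let $\xi$ be the boundary of a Stein structure on $X_n(L\#T)$. There is a detected contact structure, equal to $\xi$ outside $E$, with a Legendrian belt that lies in $E$ and is isotopic in $E$ to $\mu$.*

Theorem B follows at once from Proposition 3.2, Lemma 3.1 and [E1].

*Proof.* For a Legendrian knot $\gamma\subset(E,\xi)$, we measure $tb(\gamma)$ against the Seifert framing in $S^3$. Knot types are also taken in $S^3$.

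**Step 1: two inequalities.** We claim that
$$tb(\gamma)\le-1\quad\text{if }\gamma\text{ is unknotted},\tag{1}$$
$$tb(\gamma)\le2\tau(\gamma)+1\quad\text{in general}.\tag{2}$$
Attach a Stein handle along $\gamma$. The resulting Stein domain $X'$ is $B^4$ with 2-handles along $K$ and $\gamma$, the latter with framing $tb(\gamma)-1$.

If $\gamma$ is unknotted, $X'$ contains a homologically nontrivial sphere of square $tb(\gamma)-1$. This square is at most $-2$ by [LM], which proves (1).

In general, $F_{X'\setminus B^4}$ is nonzero by (F2). It factors through the map induced by $X_{tb(\gamma)-1}(\gamma)\setminus B^4$. So (F4) gives (2).

**Step 2: $E$ contains a boundary-parallel convex torus of slope $-6$.** We use the method of Etnyre and Honda [EH3].

The manifold $E$ is Seifert fibered. Its singular fibers $F_2,F_3$, of orders 2 and 3, form a Hopf link in $S^3$. Let $\mu_i,\lambda_i$ be their meridians and Seifert longitudes, and let $\mu,\lambda$ be those of $T$. With suitable orientations, in $H_1(E\setminus(F_2\cup F_3))$ we have
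$$\lambda_2=\mu_3-3\mu,\qquad \lambda_3=\mu_2+2\mu,\qquad \lambda=2\mu_3-3\mu_2 .$$
The class of a regular fiber is
$$f=2\lambda_2-3\mu_2=2\mu_3-3\lambda_3=\lambda-6\mu .$$

By (1), we may isotope the fibration so that $F_2\cup F_3$ is Legendrian and $tb(F_2)+tb(F_3)$ is as large as possible. Write $tb(F_2)=-a$ and $tb(F_3)=-b$, so that $a,b\ge1$.

Take standard neighborhoods $N_2,N_3$ with ruling curves in the class $f$. The ruling slopes are $-3/2$ and $-2/3$ respectively. Let $R$ be a convex vertical annulus joining a ruling curve of $\partial N_2$ to one of $\partial N_3$. Its dividing set has $2|2a-3|$ endpoints on $\partial N_2$ and $2(3b-2)$ endpoints on $\partial N_3$.

If $a\ge3$, no dividing arc has both ends on $\partial N_2$. Otherwise an outermost such arc would give a bypass, and (C1) would contradict maximality. Likewise, if $b\ge2$, no dividing arc has both ends on $\partial N_3$. Counting endpoints now excludes the case $a\ge3$, $b=1$ and the case $a\le2$, $b\ge2$. If $a\geq 3$ and $b\geq 2$, all arcs run across $R$, so $2a-3=3b-2$.

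In the remaining case $a\le 2$, $b=1$, we arrange $a=2$ by stabilizing $F_2$ if necessary and choosing $N_2$ and $R$ again. Then there are two endpoints on each side, so either both arcs run across $R$ or neither does.

Thus one of the following holds:

1. No dividing arc runs across $R$.
2. All dividing arcs run across $R$, and $(a,b)=(3k+2,2k+1)$ for some $k\ge0$.

Let $\Sigma$ be the convex torus obtained by rounding the boundary of $N_2\cup(R\times I)\cup N_3$. It is parallel to $\partial E$. Its dividing curves are essential because $\xi$ is tight. In case 1, $\Sigma$ contains a curve of class $f$ disjoint from the dividing set. So $\Sigma$ has slope $-6$, as required.

We rule out case 2. The dividing curves of $\partial N_2$ and $\partial N_3$ have classes $u_2=\lambda_2-a\mu_2$ and $u_3=b\mu_3-\lambda_3$. They satisfy
$$u_2+u_3=(k+1)\lambda-5\mu=(6k+1)\mu+(k+1)f .$$
The edge-rounding lemma [Ho] says that half of the dividing set of $\Sigma$ represents
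$$u_2+u_3-f=k\lambda+\mu .$$

To check the term $-f$, note that each of the four edges shifts each of the $2(6k+1)$ strands by $1/(4(6k+1))$ of a fiber, always in the same direction. The direction is determined locally, so it can be read off from a model. In the standard $S^3$, let $N_2,N_3$ be the two sides of an invariant neighborhood of a convex Heegaard torus of slope $-1$. There $u_2+u_3=\mu$. The torus $\Sigma$ bounds a standard neighborhood of a ruling curve with $tb=-7$, so its dividing class is $7\mu-\lambda=\mu-f$.

Let $\gamma$ be a Legendrian divide on $\Sigma$. It has class $k\lambda+\mu$, and its contact framing is the framing from $\Sigma$, so $tb(\gamma)=k$. If $k=0$, this contradicts (1). If $k\ge1$, then $\gamma$ is the $(k,1)$-cable of $T$. Hedden's cabling inequality [He] gives $\tau(\gamma)\le k\tau(T)+k-1=-1$, which contradicts (2).

**Step 3: reducing the number of dividing curves.** Suppose a detected contact structure $\xi_0$ has a boundary-parallel convex torus $\Sigma\subset E$ with $2l\ge4$ dividing curves of slope $-6$.

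By Giroux flexibility we may assume that $\Sigma$ has a neighborhood $S^1\times Q$, with $Q$ an annulus, on which $\xi_0$ is $S^1$-invariant. Here the circle factor has class $f$, and the dividing set on $Q$ consists of $2l$ spanning arcs.

Choose a disk in $Q$ that meets three consecutive arcs in one chord each. Rotating these three chords gives contact structures $\xi_1,\xi_2$ as in (F3). Since
$$F_W(c(\xi_1))+F_W(c(\xi_2))=F_W(c(\xi_0))\ne0,$$
one of $\xi_1,\xi_2$ is detected.

In both $\xi_1$ and $\xi_2$, the three spanning arcs have become one spanning arc and two boundary-parallel arcs. So some core circle of $Q$ meets the new dividing set transversely in $2l-2$ points. The torus over this circle is convex, with $2l-2$ dividing curves of slope $-6$.

Starting from Step 2 and repeating, we reach a detected contact structure with $l=1$. It equals $\xi$ outside $E$. Since $\mu\cdot f=\pm1$, a ruling curve of class $\mu$ on the final torus has twisting $-1$. This is the required Legendrian belt. ∎

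## 4. Twist families and traces

Let $c$ be an unknot disjoint from a knot $M_0$. Let $M_j$ be the result of applying $j$ right-handed full twists to $M_0$ along a disk bounded by $c$. Call $(M_0,c)$ *dualizable* if $M_0$ is isotopic to $S^1\times\{pt\}$ in $S^3_0(c)=S^1\times S^2$.

The next lemma is a form of the well-known dualizable pattern construction [Br, AJLO, BM, MP].

**Lemma 4.1.** *Let $(M_0,c)$ be dualizable and let $d\in\mathbb Z$. There is a knot $K$ with orientation-preserving diffeomorphisms*
$$X_{d+j}(K)\cong X_{d+j}(M_j)\qquad\text{for all } j\in\mathbb Z .$$
*They take the framed belt circle of $X_{d+j}(K)$ to the 0-framed curve $c$.*

*Proof.* Let $Z_j$ be given by the Kirby diagram with dotted circle $c$, a $d$-framed 2-handle along $M_0$, and a $j$-framed 2-handle along a small meridian $g$ of $c$.

Slide the strands of $M_0$ that pass through $c$ over $g$, and cancel $g$ with $c$. Since $\mathrm{lk}(M_0,c)=\pm1$, this gives $Z_j\cong X_{d+j}(M_j)$.

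By hypothesis, the handle along $M_0$ also cancels the 1-handle. After this cancellation $g$ becomes a knot $K\subset S^3$ independent of $j$. So $Z_j$ is a trace of $K$, and the intersection form shows that the framing is $d+j$.

Finally, $g$ is isotopic to the core of the surgery solid torus in $S^3_0(c)$, by an isotopy missing $M_0$. So the belt circle of its handle is the core of the solid torus that replaces $c$. The cocore framing is given by the meridian of $g$, which is the 0-framed longitude of $c$. ∎

## 5. Twist families with prescribed jumps

**Proposition 5.1.** *Let $D$ be a finite set of positive integers. There is a dualizable pair $(K_0,c)$, with twist family $K_j$, such that:*

*(a) for $j\ge1$, we have $\overline{tb}(K_j)\ge\overline{tb}(K_0)+j$ if and only if $j\in D$;*

*(b) the link $K_0\cup c$ has a Legendrian representative in which $K_0$ is ruled and $tb(c)=-1$.*

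The jumps come from a simple observation. The maximal twisting of $T_{2,q}$ relative to its torus framing is at most $0$ for $q\neq-1$, but equals $+1$ for $q=-1$. Yasui [Y2] exploited this behavior of $(p,-1)$-curves for a different purpose.

### 5.1 Legendrian bands

Let $\beta$ be a Legendrian arc whose ends lie on Legendrian curves and are not tangent to them. After a contact isotopy, its front is a short horizontal segment joining two facing cusps. The *Legendrian band move* along $\beta$ replaces these cusps by two parallel strands. This is the ambient surgery of [DR]. Smoothly it is surgery along a band with core $\beta$, which we call the *contact band*.

We need three standard properties.

**(B1)** The move takes ruled links to ruled links, since the two ruling disks ending at the cusps merge into one.

**(B2)** Suppose the band joins a framed knot to another framed knot, or to an arc framed relative to its ends. Frame the band sum by making both framings normal to the band near the attaching arcs and extending them along its sides. Then the twisting of the band sum is the sum of the two twistings plus $1$, because two cusps have been removed.

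**(B3)** Given a smooth band attached to a Legendrian graph, the band with $e$ additional left-handed full twists is isotopic to a contact band for all large $e$.

To see (B3), approximate the core by a Legendrian arc. The arc can leave a strand in two directions in the contact plane, and this choice changes the parity of the number of half twists. Make the choice for which the contact band differs from the given band by full twists. Each stabilization of the arc then adds one left-handed full twist.

Now let $H$ be an oriented two-component Legendrian link. Let $\alpha$ be a Legendrian arc joining its components, with contact band compatible with the orientations. Compatible bands with core $\alpha$ differ by full twists, and we regard them as framings of $\alpha$.

For $m\ge0$, define the Legendrian knot $B_m(H,\alpha)$ by performing the band move along $\alpha$ and inserting $2m$ crossings between the two new strands. In a general front, this replaces $\alpha$ by its 2-copy with $2m$ extra crossings. These crossings can be slid anywhere along the 2-copy by a Legendrian isotopy [NT].

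Smoothly, $B_m(H,\alpha)$ is the band sum of $H$ along the contact band with $m$ extra right-handed full twists. The extra crossings are between oppositely oriented strands, so
$$tb(B_m(H,\alpha))=tb(H)+1-2m.\tag{3}$$
Here $tb(H)$ is the writhe of the front minus half the number of cusps.

**Lemma 5.2.** *Let $\gamma$ be a ruled Legendrian knot disjoint from $H\cup\alpha$. Let $\alpha'$ be obtained by a Legendrian band move joining $\alpha$ to $\gamma$. If $m\ge1$ and $B_m(H,\alpha)$ is ruled, then $B_m(H,\alpha')$ is ruled.*

*Proof.* In the front of $B_m(H,\alpha')$, place one of the $2m$ extra crossings on the part coming from $\gamma$. Place the other $2m-1$ on the part coming from $\alpha$.

At the site of the band move, $\alpha'$ has two parallel strands, so $B_m(H,\alpha')$ has four. Replace the inner two by a pair of facing cusps, and then do the same to the outer two. This produces two nested cusps on each side.

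By a Legendrian Reidemeister II move, two nested cusps are the same as the 2-copy of one cusp with one extra crossing. The resulting link is therefore the union of $B_m(H,\alpha)$ and the 2-copy of $\gamma$ with two extra crossings.

The latter has two components, each Legendrian isotopic to $\gamma$ by (C4). So the whole link is ruled by (R1). Two band moves recover $B_m(H,\alpha')$, which is ruled by (B1). ∎

**The standard model.** Call the front of an unknot with two cusps and no crossings a *saucer*. Let $H=H_1\cup H_2$ be the Hopf link whose front consists of two saucers side by side, overlapping in two crossings. Orient it to have linking number $+1$, so that $tb(H)=0$.

Let $\alpha$ leave the rightmost cusp of $H$ heading right, turn at a right cusp, pass above $H$, turn at a left cusp, and end at the leftmost cusp of $H$. In other words, $H\cup\alpha$ is a large saucer $O$ with a segment of its lower strand replaced by $H$.

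**Lemma 5.3.** *In the standard model, $B_m(H,\alpha)$ is ruled for all $m\ge0$.*

*Proof.* Resolve the two crossings of $H$ horizontally. The result is the 2-copy of $O$ with $2m$ extra crossings, together with a small saucer lying between its two strands. The 2-copy is ruled by (C4) and (R1).

Add the small saucer as a ruling disk, and declare the two crossings of $H$ to be switches. At each switch the small disk is either disjoint from or nested in the other disk. So the ruling is normal. ∎

### 5.2 Proof of Proposition 5.1

Write $D=\{j_1<\dots<j_r\}$.

**Step 1: a smooth graph.** Start with the standard model $H\cup\alpha$, and frame $\alpha$ by its contact band.

The component $H_2$ bounds a disk whose interior meets $H_1$ once and misses $\alpha$. Let $\Delta$ be a slightly smaller disk, let $c=\partial\Delta$, and let $C$ be the thin annulus between $c$ and $H_2$.

Let $h$ be the right-handed twist of $S^3\setminus c$ along $\Delta$, taken to be a rotation about the strand $H_1$. It fixes $H\cup\alpha$ and preserves a thin tube $N(H_1)$.

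Let $\omega\subset\partial N(H_1)$ be a 0-framed longitude that misses $\alpha$. Then $\omega_j=h^j(\omega)$ is a $j$-framed longitude of $H_1$. It is unknotted, and $h^j$ takes the 0-framing of $\omega$ to the $j$-framing of $\omega_j$.

Choose $r$ thin concentric tori around $\omega$, numbered from the outside in. On the $i$-th torus let $\gamma_i$ be a curve of slope $(-2j_i-1)/2$, framed by the torus. Then $h^j(\gamma_i)$ is the torus knot $T_{2,q}$ around $\omega_j$, with its torus framing, where
$$q=q_i(j)=2(j-j_i)-1 .$$
Put $G=H\cup\alpha\cup\gamma_1\cup\dots\cup\gamma_r$.

**Step 2: Legendrian realizations.** For each $j\ge0$ we choose a Legendrian graph $G_j$ isotopic in $S^3$ to $h^j(G)$. In $G_j$, let $x_j=tb(H)$, let $s_j$ be the twisting of $\alpha$, and let $t_i(j)$ be the twisting of $\gamma_i$. Twistings are measured against the framings from Step 1.

*Case $j\notin D$.* Keep $H\cup\alpha$ in the standard model, so that $x_j=s_j=0$.

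By (C4) with $k=j+1$, there is a Legendrian $j$-framed longitude of $H_1$ with $tb=-1$. It lies on the boundary of a thin tube and can be chosen to miss $\alpha$. Simple closed curves of the same slope on a once-punctured torus are isotopic. So this longitude is isotopic to $\omega_j$ in the complement of $H\cup\alpha$. When $j=0$ we likewise realize $c$ as a Legendrian longitude of $H_2$ with $tb(c)=-1$.

Now apply (C2) to a standard neighborhood of $\omega_j$.

- If $j_i>j$, then $q_i(j)\le-3$. Realize $\gamma_i$ as a Legendrian divide on a torus of slope $q_i(j)/2$. Then $t_i(j)=0$.
- If $j_i<j$, then $q_i(j)\ge1$. Realize $\gamma_i$ as a ruling curve on a torus of slope $-1$. Then $t_i(j)=-(q_i(j)+2)$.

These slopes are nondecreasing from the inside out, as (C2) requires. By (C3) each $\gamma_i$ has maximal $tb$, so it is ruled by (R2).

*Case $j=j_i$.* Here $q_i(j)=-1$. The curve $h^j(\gamma_i)$ is therefore a core of the solid torus outside the $i$-th torus, and $h^j(\gamma_i)\cup\omega_j$ is a Hopf link. Realize this link with $tb=-1$ on both components. The torus framing of $T_{2,-1}$ is $-2$, so $t_i(j_i)=1$.

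For $k>i$, realize $\gamma_k$ as a Legendrian divide inside a standard neighborhood of $\omega_j$, as above. Then $t_k(j_i)=0$.

Realize the rest of the graph by any Legendrian approximation for which $t_k(j_i)\le0$ for $k<i$ and the contact band of $\alpha$ is compatible with the orientations.

**Step 3: multiplicities.** For positive integers $N_1,\dots,N_r$, put
$$w_j=s_j+\sum_i N_i\,t_i(j).$$
Then $w_0=0$, and $w_j\le0$ for $j\notin D$. Moreover $w_{j_i}$ equals $N_i$ plus a quantity independent of $N_i,\dots,N_r$. We can therefore choose $N_1,\dots,N_r$ successively so that
$$x_j+2w_j\ge j\qquad\text{for all } j\in D.\tag{4}$$
Next fix an integer $p\ge1$ such that $p>w_j$ and $2p\ge j$ for all $j\in D$. Then $m_j:=p-w_j\ge1$ for all $j\ge0$.

Replace each $\gamma_i$ by $N_i$ parallel copies, taken with respect to the torus framing plus one. Each copy inherits the torus framing of $\gamma_i$ by isotopy. Call the union of all copies $\Gamma$, and let $N=\sum N_i$.

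Since $t_i(j)\le1$, we can apply (C4) with $k=1-t_i(j)$. It turns $G_j$ into a Legendrian realization $G_j^+$ of $h^j(H\cup\alpha\cup\Gamma)$. In $G_j^+$ each copy of $\gamma_i$ has twisting $t_i(j)$, and each copy is ruled if $j\notin D$.

**Step 4: the knot.** Choose $N$ disjoint smooth bands, disjoint from $H\cup C$, joining the interior of $\alpha$ to the components of $\Gamma$. By (B3), after adding enough left-handed twists to them, their images are isotopic to contact bands for $G_j^+$ for each of the finitely many $j$ with $0\le j\le2p$. For $j=0$ we do this in the complement of the Legendrian curve $c$.

Let $\alpha'$ be the arc obtained from $\alpha\cup\Gamma$ by these band sums. Let $\varphi$ be its framing, as in (B2). Define $K_0$ to be the band sum of $H_1$ and $H_2$ along the thin band with core $\alpha'$ and framing $\varphi+N+p$. Then $K_j=h^j(K_0)$.

The pair $(K_0,c)$ is dualizable. Indeed, in $S^3_0(c)$ the annulus $C$ extends to a disk bounded by $H_2$, whose interior misses $H_1$ and the band. So $K_0$ is isotopic there to $H_1$, which is a meridian of $c$.

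**Step 5: computing $\overline{tb}$.** Let $0\le j\le2p$. Performing the $N$ Legendrian band moves on $G_j^+$ realizes $h^j(\alpha')$ as a Legendrian arc $\alpha_j'$. By (B2), its twisting relative to $\varphi$ is $w_j+N$. So the band defining $K_j$ is the contact band of $\alpha_j'$ with $p-w_j=m_j$ extra right-handed twists.

Thus $\Lambda_j=B_{m_j}(H,\alpha_j')$ is a Legendrian representative of $K_j$. By (3),
$$tb(\Lambda_j)=1-2p+x_j+2w_j .$$

If $j\notin D$, then $\Lambda_j$ is ruled, by Lemma 5.3 and $N$ applications of Lemma 5.2. By (R2),
$$\overline{tb}(K_j)=1-2p+2w_j\le1-2p,$$
with equality for $j=0$. The case $j=0$ also proves (b).

If $j\in D$, then (4) gives $\overline{tb}(K_j)\ge1-2p+j=\overline{tb}(K_0)+j$.

Finally let $j>2p$. The knot $K_j$ is obtained from a Hopf link by one oriented band move, so its slice genus is at most one. The slice-Bennequin inequality gives $\overline{tb}(K_j)\le1<\overline{tb}(K_0)+j$. This proves (a). ∎

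## 6. Proof of Theorem A

Put $d=t-1$ and $D=\{n-d:n\in A\}$. Take $(K_0,c)$ from Proposition 5.1. Choose integers $u\ge0$ and $v\ge1$ with
$$\overline{tb}(K_0)+2u-5v=t .$$
Let $J$ be the connected sum of $u$ right-handed and $v$ left-handed trefoils. Tie $J$ into $K_0$ in a small ball away from the twisting disk, obtaining $M_0=K_0\#J$.

By the light bulb trick, $(M_0,c)$ is dualizable. Its twist family is $M_j=K_j\#J$. By (C3),
$$\overline{tb}(M_j)=t+\overline{tb}(K_j)-\overline{tb}(K_0).\tag{5}$$
By Proposition 5.1(b), (R2) and (B1), we also have:

> $(\ast)$ The link $M_0\cup c$ has a Legendrian representative in which $M_0$ is ruled, $tb(M_0)=t$, and $tb(c)=-1$.

Let $K$ be the knot that Lemma 4.1 associates to $(M_0,c)$ and $d$.

**The framings $n\ge t$.** Write $n=d+j$ with $j\ge1$. Then $X_n(K)\cong X_n(M_j)$, and $M_j$ has a left-handed trefoil summand. By Theorem B, this manifold is Stein if and only if $\overline{tb}(M_j)\ge t+j$. By (5) and Proposition 5.1(a), this holds if and only if $j\in D$, that is, $n\in A$.

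**The inequality $\overline{tb}(K)\ge t$.** By $(\ast)$, the manifold $X_d(M_0)$ has a Stein structure in whose boundary $c$ is Legendrian with twisting $-1$. By Lemma 4.1, $c$ is then a Legendrian belt for $X_d(K)$. Lemma 3.1 gives $\overline{tb}(K)\ge d+1=t$.

In particular every $n<t$ lies in $\mathcal S(K)$. Hence $\mathcal S(K)=\{n:n<t\}\cup A$.

**The inequality $\overline{tb}(K)\le t$.** Suppose $K$ has a Legendrian representative with $tb=t+1$. Then $X_t(K)$ has a Stein structure with a Legendrian belt. By Lemma 4.1, $X_t(M_1)$ has a Stein structure in whose boundary $c$ is Legendrian with twisting $-1$.

Apply Proposition 3.2 and Lemma 3.1 to $X_t(M_1)$, choosing $E$ disjoint from $c$. All modifications take place in $E$. We therefore obtain a Legendrian representative of the link $M_1\cup c$ in the standard $S^3$, with $tb(M_1)=t+1$ and $tb(c)=-1$.

The complement of a standard neighborhood of $c$ is a standard neighborhood of a Legendrian unknot $U$ with $tb(U)=-1$. So this representative of $M_1$ is a Legendrian satellite $S(U,P)$, where $P$ has winding number $w=\pm1$.

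Let $U'$ be a stabilization of $U$. Replacing $U$ by $U'$ adds one left-handed full twist along $c$, so $S(U',P)$ has knot type $M_0$. The formula $tb(S(\Lambda,P))=w^2\,tb(\Lambda)+tb(P)$ shows that it has $tb=t$. By $(\ast)$ and (R2) it is ruled. This contradicts (R3). Hence $\overline{tb}(K)=t$.

**Infinitely many knots.** Since $X_0(K)\cong X_0(M_{-d})$, the knots $K$ and $M_{-d}=K_{-d}\#J$ have the same Alexander polynomial. Replacing $(u,v)$ by $(u+5k,v+2k)$ for $k\ge0$ preserves all the conclusions above. It gives knots $K$ whose Alexander polynomials have different degrees. ∎
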